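\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{alg}[thm]{Algorithm}
\newcommand{\dt}{\Delta t}
\newcommand{\bx}{\bar\xi}
\newcommand{\E}{\mathcal E}

\title{Bound-preserving compact finite difference schemes of arbitrary order on uniform and non-uniform grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the classical compact finite difference schemes of order $4k$ for convection diffusion equations are weakly monotone for every $k$, with the optimal convective CFL number $1/(2\sum_{j=1}^{2k}1/j)$. We also give a necessary and sufficient condition for the weak monotonicity of any linear, translation invariant compact discretization. On every quasi-uniform grid in one dimension we construct conservative, weakly monotone schemes of arbitrary order, including the boundary closures. A local conservative limiter enforces the bounds. For smooth periodic solutions whose initial data have nondegenerate global extrema, the limited classical schemes converge at their design order when $\dt=O(\Delta x^2)$.
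\end{abstract}

\section{Introduction}

\subsection{The bound-preserving property}
Let $u$ solve the scalar convection diffusion equation
\begin{equation}\label{pde}
u_t+f(u)_x=a(u)_{xx},\qquad u(x,0)=u_0(x)\in[m,M],
\end{equation}
where $m<M$, the functions $f$ and $a$ are smooth on $[m,M]$, and $a'\ge0$. Then $u$ stays in $[m,M]$. We seek high order finite difference schemes that keep these bounds, conserve mass, and need only local corrections to do so. We write $h$ for the smallest grid spacing. A time step has \emph{CFL numbers} $(\lambda,\mu)$ if
\begin{equation}\label{cfl}
\frac{\dt}{h}\max_{[m,M]}|f'|\le\lambda,\qquad \frac{\dt}{h^2}\max_{[m,M]}a'\le\mu .
\end{equation}

\subsection{Existing methods}
High order finite volume and discontinuous Galerkin (DG) schemes for convection are not monotone. Zhang and Shu \cite{ZS} observed that they are weakly monotone: after a forward Euler step, each cell average is a nondecreasing function of certain old point values. A local limiter then restores the bounds. The survey \cite{WZS} describes this approach and the alternative of flux limiting. Wu and Sun \cite{WS} recently proved a related property for weighted averages of DG solutions over overlapping patches.

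The first result of this kind for high order finite differences is due to Li, Xie and Zhang \cite{LXZ}. They proved weak monotonicity for compact schemes of orders four, six and eight on uniform grids, and designed a three-point limiter. Their fourth order scheme has $\lambda=\frac13$ for convection and $(\lambda,\mu)=(\frac16,\frac5{24})$ for convection diffusion, and their Dirichlet closure is third order. Their accuracy argument concerns one application of the limiter. They left non-uniform grids and a limiter for systems open. The fourth order method has since been applied to incompressible flow \cite{LZ} and to splitting schemes \cite{KFX}.

\subsection{The weak monotonicity and the positive real axis}
We illustrate our approach with the fourth order scheme for $a\equiv0$. In terms of the shift $z$, it reads
\[
u^{n+1}=u^n-\frac{\dt}{h}R(z)f(u^n),\qquad R(z)=\frac{3(z^2-1)}{z^2+4z+1}.
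\]
With $W=\frac16(z^{-1}+4+z)$, the result of \cite{LXZ} says that $W(1\pm\frac13R)$ has nonnegative coefficients. A nonzero polynomial with nonnegative coefficients is positive for $z>0$. Since $R(\infty)=3$, no choice of $W$ can improve on $\frac13$. We will see that the values of the symbol on the positive real axis decide weak monotonicity completely. For the classical schemes, these values can be read off from a Gauss quadrature for $\log z$.

\subsection{Contributions and organization of the paper}
Our results are the following.
\begin{enumerate}
\item The classical schemes of order $4k$ are weakly monotone for all $k$. We find the exact CFL numbers for convection and for diffusion, and show that the convective number need not be reduced when both are present (Theorems \ref{thm-conv}, \ref{thm-diff} and \ref{thm-cd}).
\item We characterize the weakly monotone schemes with rational symbols, together with their admissible CFL numbers. This settles the question for all central Pad\'e schemes (Theorems \ref{thm-char} and \ref{thm-table}).
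\item On every quasi-uniform grid there are conservative, energy stable, weakly monotone schemes of any order, up to the boundary, with $\lambda=\frac13$ and any prescribed $\mu$. For schemes exact on cubics, the stencil width must depend on the mesh ratio (Theorems \ref{thm-nonuni} and \ref{thm-barrier}).
\item We prove an optimal global error estimate for the nonlinear, fully discrete scheme with the limiter applied at every step (Theorem \ref{thm-error}).
\end{enumerate}
Section \ref{sec-1d} treats periodic problems in one dimension, and Section \ref{sec-multi} treats several dimensions and systems. The characterization is in Section \ref{sec-char}, non-uniform grids are in Section \ref{sec-nonuni}, and the error estimate is in Section \ref{sec-error}. Section \ref{sec-end} states what remains open.

\section{Schemes of arbitrary order for one-dimensional problems}\label{sec-1d}

\subsection{Compact finite difference operators}
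Let $x_j=jh$, $h=1/N$, be a periodic grid. We identify a circulant matrix with its symbol in the shift $(zu)_j=u_{j+1}$, and put $s=z-2+z^{-1}$. The forward Euler step of a compact scheme is
\begin{equation}\label{euler}
u^{n+1}=\E_{\dt}(u^n):=u^n-\frac{\dt}{h}R_1f(u^n)+\frac{\dt}{h^2}R_2a(u^n).
\end{equation}
Here $R_1,R_2$ are real rational functions of $z$ that vanish at $z=1$ and have no poles on $|z|=1$. We take $R_2=0$ for convection problems and $R_1=0$ for diffusion problems.

A \emph{weight} is a real Laurent polynomial $W$ with $W(1)=1$ such that $WR_1$ and $WR_2$ are Laurent polynomials. The scheme is \emph{weakly monotone at $(\lambda,\mu)$ with weight $W$} if each $(Wu^{n+1})_i$ is nondecreasing in each $u^n_j$, for all $N$ and all $f,a$ satisfying \eqref{cfl}. Constants are steady states, so weak monotonicity gives
\begin{equation}\label{weak}
u^n_j\in[m,M]\ \text{ for all }j\quad\Longrightarrow\quad (Wu^{n+1})_i\in[m,M]\ \text{ for all }i.
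\end{equation}
Write $P\succeq0$ if all coefficients of $P$ are nonnegative. The partial derivatives of $Wu^{n+1}$ are coefficients of $W(1-\lambda'R_1+\mu'R_2)$ with $|\lambda'|\le\lambda$ and $0\le\mu'\le\mu$. Hence weak monotonicity is equivalent to
\begin{equation}\label{coef}
W(1\pm\lambda R_1)\succeq0,\qquad W(1\pm\lambda R_1+\mu R_2)\succeq0 .
\end{equation}
Condition \eqref{coef} is also necessary for \eqref{weak}: take linear $f,a$ and data equal to $m$ except at one point.

The exact symbols of the two derivatives are $\log z$ and $(\log z)^2$. With $\bx=1-\xi$,
\[
\log z=\int_0^1\frac{z-1}{\bx+\xi z}\,d\xi,\qquad
(\log z)^2=\int_0^1 2\log(\bx/\xi)\,\frac{z-1}{\bx+\xi z}\,d\xi .
\]
To check the second formula, differentiate in $z$ and substitute $r=\bx/\xi$. We symmetrize under $\xi\leftrightarrow\bx$, using $(\bx+\xi z)(\xi+\bx z)=z(1+\xi\bx s)$. This gives
\begin{equation}\label{stieltjes}
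\log z=\frac{z-z^{-1}}2S_1(s),\qquad(\log z)^2=sS_2(s),\qquad S_\nu(s)=\int_0^{1/4}\frac{d\sigma_\nu(y)}{1+ys}.
\end{equation}
The positive measures $\sigma_1$ and $\sigma_2$ are the images of $d\xi$ and $(\bx-\xi)\log(\bx/\xi)\,d\xi$ under $y=\xi\bx$.

The \emph{Pad\'e scheme of type $(l,r)$}, where $l\ge0$ and $r\ge1$, replaces $S_\nu$ by its Pad\'e approximant with numerator degree $r-1$ and denominator degree $l$. It couples $2l+1$ derivative values to $2r+1$ function values and has order $2(l+r)$; see \cite{Lele}, and \cite{Bernier} for the second derivative. Types $(1,1)$ and $(2,2)$ are the fourth and eighth order schemes in \cite{LXZ}.

For type $(k,k)$, the approximant is the $k$-point Gauss rule of $\sigma_\nu$ applied to \eqref{stieltjes}, because this rule reproduces the first $2k$ moments. This description is classical \cite{BGM,DMP}. Let $\xi_i,\omega_i$ be the nodes and weights of the $2k$-point Gauss--Legendre rule on $[0,1]$, and let $y_j,\eta_j$ be those of the $k$-point Gauss rule of $\sigma_2$. The scheme of order $4k$ and its weights are
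\begin{equation}\label{pade}
\begin{aligned}
R_1&=\sum_{i=1}^{2k}\omega_i\frac{z-1}{\bx_i+\xi_iz},&\qquad W_1&=z^{-k}\prod_{i=1}^{2k}(\bx_i+\xi_iz),\\
R_2&=\sum_{j=1}^k\frac{\eta_js}{1+y_js},& W_2&=\prod_{j=1}^k(1+y_js).
\end{aligned}
\end{equation}
Under $z\mapsto1/z$, the symbol $R_1$ changes sign and the other three are invariant. Each of $W_1,W_2$ is a product of $k$ factors $1+ys$ with $0<y<\frac14$. Such a factor is the tridiagonal matrix $\frac1{c+2}(1,c,1)$ with $c=1/y-2>2$.

A Gauss rule underestimates the integral of a function whose even derivatives are positive. Applied to $y\mapsto1/(1+ys)$, this gives
\begin{equation}\label{under}
0\le-R_2(e^{i\theta})\le\theta^2,\qquad|\theta|\le\pi .
\end{equation}

\subsection{One-dimensional convection problems}
\begin{thm}\label{thm-conv}
For convection problems, the scheme \eqref{pade} is weakly monotone with weight $W_1$ if and only if
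\[
\lambda\le\lambda_k:=\frac1{2\left(1+\frac12+\dots+\frac1{2k}\right)}.
\]
\end{thm}
\begin{proof}
Let $P_n$ be the Legendre polynomials. The Gauss rule is exact for $(1-P_{2k}(1-2\xi))/\xi$, so
\[
R_1(\infty)=\sum_i\frac{\omega_i}{\xi_i}=\int_{-1}^1\frac{1-P_{2k}(x)}{1-x}\,dx=\sum_{n=1}^{2k}\frac2n=\frac1{\lambda_k}.
\]
Here we integrated the Christoffel--Darboux identity $n(P_{n-1}-P_n)/(1-x)=\sum_{j<n}(2j+1)P_j$. The coefficient of $z^k$ in $W_1(1-\lambda R_1)$ is therefore a positive multiple of $1-\lambda/\lambda_k$. This proves necessity.

Since $\xi(z-1)=(\bx+\xi z)-1$, we have
\begin{equation}\label{pf}
1-\lambda_kR_1=\sum_i\frac{\pi_i}{\bx_i+\xi_iz},\qquad\pi_i=\frac{\lambda_k\omega_i}{\xi_i}>0,\qquad\sum_i\pi_i=1 .
\end{equation}
Multiplication by $W_1$ gives $W_1(1-\lambda_kR_1)\succeq0$. Replacing $z$ by $1/z$ gives the other sign, and convexity covers smaller $\lambda$.
\end{proof}

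The first values are $\lambda_1=\frac13$, $\lambda_2=\frac6{25}$ and $\lambda_3=\frac{10}{49}$. The CFL number decays only like $1/(2\log k)$.

\subsection{A local bound-preserving limiter}
By the factorization of the weights, the three-point limiter of \cite{LXZ} can be applied once per factor, at every order. We now describe a limiter that needs no factorization and no separate treatment of saw-tooth profiles. The idea of correcting on overlapping patches and recombining is taken from \cite{WS}, where it is related to \cite{Guermond}. The correction on one patch is the weighted least squares projection used in optimization-based limiters \cite{GTS}.

Let $(W_{ij})$ be any nonnegative matrix, possibly rectangular, without zero rows or columns. Put $\gamma_j=\sum_iW_{ij}$, and call $I_i=\{j:W_{ij}>0\}$ a \emph{patch}. We call $u$ \emph{admissible} if
\[
\bar u_i:=\sum_jW_{ij}u_j\Big/\sum_jW_{ij}\in[m,M]\quad\text{for all }i.
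\]
Let $\mathcal T(x)=\min\{M,\max\{m,x\}\}$.

\begin{alg}\label{alg}
The input is an admissible vector $u$.
\begin{enumerate}
\item On each patch, find $\vartheta_i$ such that $v^i_j:=\mathcal T(u_j+\vartheta_i)$ satisfies $\sum_jW_{ij}v^i_j=\sum_jW_{ij}u_j$.
\item Output $v_j=\gamma_j^{-1}\sum_iW_{ij}v^i_j$.
\end{enumerate}
\end{alg}
Each $v_j^i$ is a continuous nondecreasing function of $\vartheta_i$ with range $[m,M]$. Hence $\vartheta_i$ exists, and the values $v^i_j$, $j\in I_i$, do not depend on its choice.

\begin{thm}\label{thm-lim}
Algorithm \ref{alg} has the following properties.
\begin{enumerate}
\item $v_j\in[m,M]$ and $\sum\gamma_jv_j=\sum\gamma_ju_j$. If no patch containing $j$ has a value outside $[m,M]$, then $v_j=u_j$.
\item For two admissible inputs, $\sum\gamma_j|v_j-v'_j|\le\sum\gamma_j|u_j-u'_j|$.
\item For every vector $U$ with entries in $[m,M]$,
\[
\|v-U\|_\infty\le(1+C_W)\|u-U\|_\infty,\qquad C_W=\max_j\gamma_j^{-1}\sum_{i:\,j\in I_i}\sum_lW_{il}.
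\]
\end{enumerate}
\end{thm}
\begin{proof}
Part 1 follows directly from the definition. For part 2 we argue as in \cite{CT}. Fix a patch and assume by symmetry that $\vartheta_i\le\vartheta_i'$. Then $(v^i_j-v'^{\,i}_j)_+\le(u_j-u'_j)_+$. The identity $|x|=2x_+-x$ and conservation on the patch give
\begin{equation}\label{patch}
\sum_jW_{ij}|v^i_j-v'^{\,i}_j|\le\sum_jW_{ij}|u_j-u_j'|.
\end{equation}
Summing over $i$ proves part 2. For part 3, take $u'=\mathcal T(u)$ in \eqref{patch}. Since $|u_l-\mathcal T(u_l)|\le|u_l-U_l|$, we get $|v_j-\mathcal T(u_j)|\le C_W\|u-U\|_\infty$. Finally, $|\mathcal T(u_j)-U_j|\le|u_j-U_j|$.
\end{proof}

Taking $u'=U$ in part 2 shows that the limiter never increases the $\ell^1$ error. For a circulant weight, $C_W$ is the number of stencil points, and $u'=zu$ shows that the limiter never increases the total variation.

\subsection{One-dimensional convection diffusion problems}
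Let $w_0$ and $d_0$ be the constant coefficients of $W_2$ and $W_2R_2$. They are means over the unit circle, so $w_0>0>d_0$. By \eqref{under} at $\theta=\pi/2$,
\begin{equation}\label{Gamma}
\Gamma:=\sum_j\frac{2\eta_j}{1-2y_j}\le\frac{\pi^2}4 .
\end{equation}

\begin{thm}\label{thm-diff}
For diffusion problems, the scheme \eqref{pade} is weakly monotone with weight $W_2$ if and only if $\mu\le\mu_k:=w_0/|d_0|$. Moreover, $\mu_k\ge4/\pi^2$ for all $k$.
\end{thm}
\begin{proof}
Necessity follows from the constant coefficient of $W_2(1+\mu R_2)$. For sufficiency, let $V_j=W_2/(1+y_js)$, and choose $b_j$ so that $(s+b_j)V_j$ has zero constant coefficient. Then $b_j\le2$, because $(s+2)V_j\succeq0$.

We claim that $(s+b_j)V_j\succeq0$. Multiplication by $\bx+\xi z$ with $0<\xi<1$ does not increase the number of sign changes in a coefficient sequence, since each new coefficient lies between two consecutive old ones. Up to a power of $z$, $V_j$ is a product of such factors. Thus $(s+b)V_j$ has at most two sign changes for every $b$. Suppose the coefficient of $z^l$ were negative for $b=b_j$, where $0<l<k$. For slightly larger $b$, the coefficients of $z^{-k},z^{-l},1,z^l,z^k$ would have signs $+,-,+,-,+$. This proves the claim.

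Put $\kappa_j=b_j/(1-b_jy_j)$, so that $\kappa_j\le2/(1-2y_j)$. Then
\[
W_2\Big(R_2+\sum_j\eta_j\kappa_j\Big)=\sum_j\frac{\eta_j(s+b_j)V_j}{1-b_jy_j}\succeq0 .
\]
The constant coefficient vanishes, so $1/\mu_k=\sum\eta_j\kappa_j\le\Gamma$. Both remaining assertions follow.
\end{proof}

\begin{thm}\label{thm-cd}
For every $k$, the scheme \eqref{pade} is weakly monotone at $(\lambda_k,\frac14)$ with weight $W_1W_2$.
\end{thm}
\begin{proof}
Over the common denominator, $\dfrac1{\bx+\xi z}+\dfrac{\nu s}{1+ys}$ has the numerator
\[
(y+\nu\bx)z^{-1}+\big(1-2y-\nu(2-3\xi)\big)+\big(y+\nu(1-3\xi)\big)z+\nu\xi z^2 .
\]
Let $g(\xi)=2/(2-3\xi)$ for $\xi\le\frac13$, and $g(\xi)=0$ otherwise. For $\nu=g(\xi)(\frac12-y)$ all four coefficients are nonnegative. Take $\xi=\xi_i$ and $y=y_j$, and sum with the factors $2\pi_i\eta_j/((1-2y_j)\Gamma)$. By \eqref{pf} and \eqref{Gamma},
\[
W_1W_2\Big(1-\lambda_kR_1+\frac G\Gamma R_2\Big)\succeq0,\qquad
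G=\sum_i\pi_ig(\xi_i)=1+\lambda_k\sum_i\omega_i\frac{g(\xi_i)-1}{\xi_i}.
\]
By symmetry, convexity and Theorem \ref{thm-conv}, it remains to show that $G\ge\pi^2/16$.

Group the nodes in pairs $\xi,\bx$. A pair with $\xi\le\frac13$ contributes $\omega(3/(2-3\xi)-1/\bx)\ge0$ to the last sum. A pair in $(\frac13,\frac23)$ contributes $-\omega/(\xi\bx)\ge-\frac92\omega$. Let $\Omega$ be the total weight of the nodes in $(\frac13,\frac23)$. Then $G\ge1-\frac94\lambda_k\Omega$.

For $k=1,2$ we have $\Omega=0$, because $P_2$ and $P_4$ have no zeros in $[-\frac13,\frac13]$. In general $\frac29\Omega\le\sum\omega_i\xi_i\bx_i=\frac16$, so $\Omega\le\frac34$. For $k\ge3$ this gives $G\ge1-\frac{27}{16}\cdot\frac{10}{49}>\frac58>\frac{\pi^2}{16}$.
\end{proof}

\subsection{High order time discretizations}
Explicit multistep methods with positive strong stability preserving (SSP) coefficient exist for every order \cite{NK}. With the limiter, such a method reads
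\begin{equation}\label{lmm}
\tilde u^n=\sum_{l\ge1}\alpha_l\,\E_{\beta_l\dt/\alpha_l}(u^{n-l}),\qquad u^n=\text{output of Algorithm \ref{alg} for }\tilde u^n .
\end{equation}
The sum is over finitely many $l$, with $\alpha_l>0$, $\beta_l\ge0$ and $\sum\alpha_l=1$. If each Euler step satisfies the CFL condition, then $\tilde u^n$ is admissible by \eqref{weak}. Hence \eqref{lmm} is conservative and bound-preserving. Linear stability is a separate requirement on $\dt$.

\section{Extensions to multi-dimensional problems and systems}\label{sec-multi}

\subsection{Multi-dimensional convection diffusion equations}
For $u_t+\sum_df_d(u)_{x_d}=\sum_da_d(u)_{x_dx_d}$, apply \eqref{pade} in each direction of a periodic Cartesian grid. Let $(\lambda^{(d)},\mu^{(d)})$ be the CFL numbers in direction $d$.

\begin{thm}
If $\sum_d\max\{\lambda^{(d)}/\lambda_k,\,4\mu^{(d)}\}\le1$, then the scheme is weakly monotone with the tensor product of the weights $W_1W_2$.
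\end{thm}
\begin{proof}
The step is a convex combination of one-dimensional steps that satisfy Theorem \ref{thm-cd}. The weights in the remaining directions are nonnegative.
\end{proof}
Algorithm \ref{alg} applies to the tensor product weight without change.

\subsection{Systems of conservation laws}
Let $u_t+f(u)_x=0$ be a system with a convex set $\mathcal G$ of admissible states.

\begin{thm}
Suppose that $u_j^n\pm f(u^n_j)/\alpha\in\mathcal G$ for all $j$ and some $\alpha>0$. If $\alpha\dt/h\le\lambda_k$, then the scheme \eqref{pade} satisfies $\bar u_i:=(W_1u^{n+1})_i\in\mathcal G$ for all $i$.
\end{thm}
\begin{proof}
Let $w_j>0$ and $d_j$, $|j|\le k$, now denote the coefficients of $W_1$ and $W_1R_1$. Then
\[
\bar u_i=\sum_jw_j\Big(u^n_{i+j}-\frac{\dt\,d_j}{h\,w_j}f(u^n_{i+j})\Big).
\]
Theorem \ref{thm-conv} gives $\lambda_k|d_j|\le w_j$, so every bracket lies in $\mathcal G$.
\end{proof}

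For the Euler equations of an ideal gas, the hypothesis holds for the set of positive density and pressure when $\alpha$ is the largest wave speed \cite{ZS2}. To limit the point values, fix a closed convex set $\mathcal G_0\subset\mathcal G$ containing all $\bar u_i$. Following \cite{ZS2,WS}, replace step 1 of Algorithm \ref{alg} by $v^i_j=\bar u_i+\theta_i(u_j-\bar u_i)$, with the largest $\theta_i\in[0,1]$ that puts these values in $\mathcal G_0$. Patch sums are unchanged, and step 2 is a convex combination. The resulting scheme is therefore conservative and preserves $\mathcal G$. We make no claim about the accuracy of this limiter near $\partial\mathcal G$.

\section{A characterization of weakly monotone schemes}\label{sec-char}
We return to general $R_1,R_2$ in \eqref{euler} and allow any weight. We use the one-variable case of P\'olya's theorem \cite[Theorem 56]{HLP}: if a real Laurent polynomial $P$ is positive on $(0,\infty)$, then $(1+z)^nP\succeq0$ for all large $n$.

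\begin{thm}\label{thm-char}
The scheme \eqref{euler} is weakly monotone at $(\lambda,\mu)$ with some weight if and only if $R_1$ and $R_2$ have no poles in $(0,\infty)$ and
\begin{equation}\label{axis}
\lambda|R_1(z)|+\mu\max\{-R_2(z),0\}<1\qquad\text{for all }z>0 .
\end{equation}
In that case one can take $W=W_0(1+s/6)^n$ for all large $n$, where $W_0$ is the least common denominator of $R_1,R_2$, normalized by $W_0(1)=1$.
\end{thm}
\begin{proof}
Suppose \eqref{coef} holds. The four polynomials in it equal $1$ at $z=1$, so they are positive on $(0,\infty)$. So is $W$, the mean of the first two. Hence $R_\nu=(WR_\nu)/W$ has no pole there, and division by $W$ gives \eqref{axis}.

Conversely, under the stated conditions the four polynomials in \eqref{coef} with $W=W_0$ are positive on $(0,\infty)$. Write $1+s/6=(\bx+\xi z)(\bx+\xi/z)$ with $\xi\bx=\frac16$. By P\'olya's theorem in the variable $\xi z/\bx$, their products with $(\bx+\xi z)^n$ have nonnegative coefficients for large $n$. The factor $(\bx+\xi/z)^n$ preserves this property.
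\end{proof}

For the scheme \eqref{pade} we have $R_2\ge0$ on $(0,\infty)$, and $|R_1|$ has the unattained supremum $1/\lambda_k$ by \eqref{pf}. Thus no weight allows $\lambda>\lambda_k$, while for every $\mu$ some weight allows $(\lambda_k,\mu)$. For the other central Pad\'e schemes, the answer depends on the sign and parity of $l-r$.

\begin{thm}\label{thm-table}
Consider the Pad\'e scheme of type $(l,r)$, with any weight allowed.
\begin{enumerate}
\item For convection, it is weakly monotone for some $\lambda>0$ if and only if $l-r\in\{0,2,4,\dots\}$.
\item For diffusion, it is weakly monotone for some $\mu>0$ if and only if $l-r\in\{0,2,4,\dots\}$ or $r-l\in\{1,3,5,\dots\}$. It then has a suitable weight for every $\mu$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $S(s)=\int d\sigma(y)/(1+ys)$, where $\sigma$ is a finite positive measure on $[0,\frac14]$ with infinite support and moments $c_j$. For $n,J\ge0$, its Pad\'e approximant with degrees $(n+J,n)$ is
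\[
F(s)=\sum_{j=0}^Jc_j(-s)^j+(-s)^{J+1}\,\mathcal Q\Big[\frac1{1+ys}\Big].
\]
Here $\mathcal Q$ is the $n$-point Gauss rule of $y^{J+1}d\sigma$, and $\mathcal Q=0$ if $n=0$. The function $F$ has no poles in $[-4,\infty)$. Since $\mathcal Q$ strictly underestimates the integrals of $1/(1+ys)$, $s\ne0$, and of $1/y$, we obtain two facts:
\begin{itemize}
\item[(a)] $S-F$ has the sign of $(-s)^{J+1}$ for $s\ge-4$, $s\neq0$;
\item[(b)] $F(s)\sim C(-s)^J$ as $s\to\infty$, where $C=c_J-\mathcal Q[1/y]>0$.
\end{itemize}
Note that $z>0$ corresponds to $s\ge0$.

Let $r>l$, and take $S=S_\nu$, $n=l$, $J=r-l-1$. By (b), $R_1$ is unbounded. If $J$ is even, then $R_2=sF\ge0$ for $s\ge0$ by (a). If $J$ is odd, then $R_2\to-\infty$ by (b).

Let $l\ge r$. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function \cite[Theorem 7.3]{SSV}. In our notation this says that $1/S_\nu=1+sS$, with $S$ given by a positive measure as above. This measure lives on $[0,\frac14]$ because $1/S_\nu$ is analytic off $(-\infty,-4]$. Its support is infinite because $S_\nu$ is not rational. The approximant of $S_\nu$ is then $1/(1+sF)$, with $n=r-1$ and $J=l-r$. By (a), $1+sF>0$ on $[-4,0]$, so the scheme is well defined. If $J$ is even, $1+sF$ is positive for $s\ge0$ and grows at least linearly. Then $R_1$ is bounded and $R_2$ is finite and nonnegative for $z>0$. If $J$ is odd, $1+sF$ has a positive zero by (b), so $R_\nu$ has a positive pole.

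In each case Theorem \ref{thm-char} gives the assertion.
\end{proof}

For example, the sixth order tridiagonal scheme, of type $(1,2)$, is not weakly monotone for convection with any weight. For diffusion, the explicit central differences of orders $2,6,10,\dots$ are weakly monotone, and those of orders $4,8,12,\dots$ are not.

\section{Extensions to non-uniform grids and general boundary conditions}\label{sec-nonuni}
Let $0=x_0<\dots<x_N=1$ with $h\le x_{j+1}-x_j\le\rho h$. No smoothness of the grid is assumed. We impose boundary values $L(t),R(t)\in[m,M]$. In the periodic case, identify $x_0$ with $x_N$ and drop all boundary terms below. Fix an order $p\ge1$ and a number $\Lambda\ge1$.

\subsection{The scheme}
We start from a summation-by-parts operator. It is known that such operators can be built from positive quadratures \cite{HDZ,GNO}. We give a construction because we need bounds on the entries. Here $C$ depends only on $p$ and $\rho$, and $e_j$ is the $j$-th unit vector.

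Divide the grid into blocks of between $n$ and $2n$ cells. On a block $I$, let $\tau_j$ be the trapezoidal weights. For polynomials $g$ of degree at most $4p+4$,
\[
\Big|\int_Ig-\sum_j\tau_jg(x_j)\Big|\le\rho h\int_I|g'|\le\frac Cn|I|\max_I|g| .
\]
For large $n$, the trapezoidal and $L^2(I)$ norms are therefore uniformly equivalent on $\mathbb P_{2p+2}$. Represent the quadrature error on $\mathbb P_{2p+2}$ by a polynomial $r\in\mathbb P_{2p+2}$ in the trapezoidal inner product. Then $\max_I|r|\le C/n$. The weights $\gamma^I_j=\tau_j(1+r(x_j))$ are exact on $\mathbb P_{2p+2}$, and they lie in $[\frac23\tau_j,\frac43\tau_j]$ for large $n$.

Let $\Pi$ be the $\gamma^I$-orthogonal projection of grid functions on $I$ onto $\mathbb P_{p+1}$. By exactness, $\Pi e_j$ is $\gamma_j^I$ times the reproducing kernel of $\mathbb P_{p+1}\subset L^2(I)$. Hence $\max_I|\Pi e_j|\le C/n$. Define
\[
v^TQg=\sum_I\Big(\int_I\Pi v\,(\Pi g)'\,dx+\frac12\big[(v+\Pi v)(g-\Pi g)\big]_{\partial I}\Big),
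\]
where the bracket is the value at the right end of $I$ minus that at the left end. Put $\gamma_j=\sum_I\gamma_j^I\ge h/3$, $H=\operatorname{diag}(\gamma_j)$ and $A=H^{-1}Q$.

For $g\in\mathbb P_{p+1}$ we get $v^TQg=v^THg'$, so $A$ differentiates $\mathbb P_{p+1}$ exactly. Adding $g^TQv$ to $v^TQg$ gives $\sum_I[vg]_{\partial I}$. Therefore
\begin{equation}\label{sbp}
Q+Q^T=e_Ne_N^T-e_0e_0^T,\qquad Q^T\mathbf 1=e_N-e_0 .
\end{equation}
The entries of $Q$ are bounded by $C$ and vanish for $|i-j|>2n$. By \eqref{sbp} and the bound on $\Pi e_j$,
\begin{equation}\label{row0}
Q_{00}=-\tfrac12,\qquad|Q_{0j}|\le C/n\quad(j\ne0).
\end{equation}
The last row satisfies the same bound, with $Q_{NN}=\frac12$. We fix $n\ge p$ so large that all of the above holds and the bound in \eqref{row0} is at most $1/(9\Lambda)$.

Weak monotonicity will come from a high order modification of the mass matrix. Let $q=4n$. Let $\Theta$ be the matrix whose $i$-th row is $h^q$ times the divided difference on $x_i,\dots,x_{i+q}$. For $\beta>0$, set
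\[
B=H+\beta h\,\Theta^T\Theta .
\]
Let $\hat f$ be the Engquist--Osher flux. With boundary penalties of the kind introduced in \cite{CGA}, the scheme is
\begin{equation}\label{nonuni}
\begin{aligned}
B\frac{du}{dt}=-Qf(u)+QAa(u)&+e_0\Big(\hat f(L,u_0)-f(u_0)+\frac{a(L)-a(u_0)}{2\gamma_0}\Big)\\
&+e_N\Big(f(u_N)-\hat f(u_N,R)+\frac{a(R)-a(u_N)}{2\gamma_N}\Big).
\end{aligned}
\end{equation}
In this section $u_0$ is the value at $x_0$. If $a\equiv0$ and $f'\ge0$, then $R$ drops out and \eqref{nonuni} is an inflow-outflow scheme.

\subsection{The weak monotonicity}
\begin{thm}\label{thm-nonuni}
There are constants $\beta$ and $b$, depending only on $p,\rho,\Lambda$, such that the following holds on every grid as above with $N\ge b$.
\begin{enumerate}
\item The scheme \eqref{nonuni} has bandwidth at most $b$, and $\sum\gamma_ju_j$ changes only through boundary fluxes.
\item Its truncation error is $O(h^p)$ at every grid point. For $f=cu$ and $a=du$, $d\ge0$, it is energy stable and converges to smooth solutions with order $p$ in the discrete $L^2$ norm.
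\item There is a matrix $W\ge0$ with column sums $\gamma_j$, each row supported on at most $b$ consecutive points, for which the forward Euler step is weakly monotone at $(\frac13,\Lambda)$. That is, $Wu^{n+1}$ is nondecreasing in $u^n$, $L$ and $R$. In the periodic case this holds at $(\Lambda,\Lambda)$.
\end{enumerate}
\end{thm}
Consequently $u^{n+1}$ is admissible when $u^n$ is in bounds. Theorem \ref{thm-lim} then applies, with $C_W$ bounded in terms of $p,\rho,\Lambda$.

\begin{proof}
Part 1 follows from $B\mathbf1=(\gamma_j)$ and \eqref{sbp}.

For smooth $g$ we have $Ag=g'+O(h^{p+1})$, $A^2g=g''+O(h^p)$ and $\Theta g=O(h^p)$. The penalties vanish on the exact solution. So the residual of \eqref{nonuni}, multiplied by $H^{-1}$, is $O(h^p)$. In the linear case with $L=R=0$, put $w=Au$. Then \eqref{sbp} gives
\[
\frac12\frac d{dt}u^TBu=-\frac{|c|}2(u_0^2+u_N^2)-d\Big(w^THw+u_0w_0-u_Nw_N+\frac{u_0^2}{2\gamma_0}+\frac{u_N^2}{2\gamma_N}\Big)\le0 .
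\]
Since $B-H$ is positive semidefinite, part 2 follows.

For part 3, rescale so that $h=1$. Constants $c,C>0$ may now depend on $p,\rho,\Lambda$, but not on $\beta$ or on the integer $X$ below. We construct a partition of unity, and take the vectors $B\kappa$, for $\kappa$ in this partition, as the rows of $W$.

\emph{Step 1: a sufficient condition.}
For $q<j<N-q$, the derivative of $\kappa^TBu^{n+1}$ with respect to $u^n_j$ is
\[
(B\kappa)_j-\dt f'(u_j^n)(Q^T\kappa)_j+\dt\,a'(u^n_j)((QA)^T\kappa)_j .
\]
The $j$-th columns of $Q$ and $QA$ sum to zero and are supported in $[j-q,j+q]$. So both this derivative and $(B\kappa)_j$ are nonnegative if
\begin{equation}\label{good}
(B\kappa)_j\ge C_0\max_{|l-j|\le q}|\kappa_l-\kappa_j|,
\end{equation}
for a suitable $C_0=C_0(p,\rho,\Lambda)$.

\emph{Step 2: a ramp.}
Extend the grid beyond its ends if necessary. Given an index $i$, define $g$ by $g_j=0$ for $j<i+q$ and $(\Theta^T\Theta g)_j=1$ for $j\ge i$. Since $q$ is even, $\Theta^T\Theta$ is a product of $q$ forward and $q$ backward differences, separated by diagonal matrices with entries in $[c,C]$. Thus $g$ arises from a unit step by $2q$ summations with positive weights. With $\nu=j-i+1\ge1$, this gives
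\[
g_j\ge c(\nu-q)_+^{2q},\qquad0\le g_{j+1}-g_j\le C\nu^{2q-1}.
\]
Take $\kappa=g$ in \eqref{good}. For $j<i$ both sides vanish. For $j\ge i$, the left side is at least $c(\nu-q)_+^{2q}+\beta$ and the right side is at most $C\nu^{2q-1}$. We can therefore fix $\beta$ so large that $g$ satisfies \eqref{good} for all $j$. The same applies to the decreasing ramp $\tilde g$ constructed in the opposite direction.

\emph{Step 3: the partition of unity.}
Let $X\ge2q$. Given an index $J$, let $g$ start at $J-X$ and let $\tilde g$ start at $J+X$. Set
\[
\chi_j=\frac{g_j}{2g_J}\quad(j\le J),\qquad\chi_j=1-\frac{\tilde g_j}{2\tilde g_J}\quad(j\ge J).
\]
Then $\chi$ increases from $0$ to $1$ within $[J-X,J+X]$, with increments at most $C/X$. Choose centers $J_1<\dots<J_K$ that divide $[0,N]$ into intervals of lengths between $4X$ and $8X$. The partition consists of $1-\chi^{(1)}$, the differences $\chi^{(i)}-\chi^{(i+1)}$, and $\chi^{(K)}$. In the periodic case we use only the differences, cyclically.

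Let $\kappa$ be a member of the partition. If $\kappa$ agrees on $[j-q,j+q]$ with a positive multiple of a ramp, then \eqref{good} holds by Step 2. Otherwise $\kappa\ge\frac12$ somewhere in $[j-q,j+q]$, so $\kappa_j\ge\frac12-C/X$. As $\Theta\mathbf1=0$, the left side of \eqref{good} is then at least $\frac16-C(1+\beta)/X$. The right side is at most $C/X$. We fix $X$ so large that \eqref{good} holds in this case too, and take $b=16X$.

\emph{Step 4: the boundary.}
On $[0,3X]$ each $\kappa$ is identically $0$ or identically $1$. In the first case, $\kappa^TBu^{n+1}$ does not involve $L,u_0,\dots,u_q$. In the second case, by \eqref{sbp} and \eqref{row0}, the terms containing these variables are
\[
\sum_{j\le q}\gamma_ju_j+\dt\Big(\hat f(L,u_0)+\frac{a(L)}{2\gamma_0}-\frac1{\gamma_0}\sum_{j\ge1}Q_{0j}\,a(u_j)\Big).
\]
This expression is nondecreasing in $L$. Its derivative in $u_0$ is at least $\gamma_0-\frac13\ge0$. Its derivative in $u_j$, $1\le j\le q$, is at least $\frac13-3\Lambda|Q_{0j}|\ge0$. The right boundary is treated in the same way.
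\end{proof}

\subsection{A barrier on arbitrary grids}
In the periodic case, the weighted form of the above scheme is
\begin{equation}\label{rows}
\sum_jW_{ij}u^{n+1}_j=\sum_jW_{ij}u^n_j-\dt\sum_jD_{ij}f(u^n_j),\qquad\sum_iD_{ij}=0,\quad\sum_{i,j}W_{ij}=1,
\end{equation}
when $a\equiv0$. It is exact on $\mathbb P_{p+1}$, in the sense that $\sum_jW_{ij}g'(x_j)=\sum_jD_{ij}g(x_j)$ for $g\in\mathbb P_{p+1}$, with each stencil unrolled onto the line. The dependence of $b$ on $\rho$ cannot be removed.

\begin{thm}\label{thm-barrier}
Let $b\ge2$, $\lambda>0$ and $N\ge2b$. There is a periodic grid of $N$ points on which no scheme \eqref{rows} with stencils of at most $b$ consecutive points is both exact on cubics and weakly monotone at CFL number $\lambda$.
\end{thm}
\begin{proof}
Take $x_j=jh$, $0\le j<N$, with period $1$, and let $h\to0$. Weak monotonicity gives $|D_{ij}|\le W_{ij}/(\lambda h)$. Unroll each stencil so that it starts in $[0,Nh]$. Its points then lie within $O(h)$ of $0$ or of $1$. Let $F$ be the sum of all entries $D_{ij}$ belonging to points near $1$.

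Sum the exactness relations over $i$. For $g=x$, the zero column sums of $D$ give $F=1$. For $g=3x^2-2x^3$, we have $g'=O(h)$ at all these points, $g=O(h^2)$ near $0$, and $g=1+O(h^2)$ near $1$. Since $\sum|D_{ij}|\le1/(\lambda h)$, this gives $F=O(h)$. The two conclusions are incompatible for small $h$.
\end{proof}

The degree three is sharp. The box scheme, which uses the trapezoidal rule on each cell, is exact on quadratics and satisfies $|D_{ij}|\le2W_{ij}/h$ on every grid.

\section{An error estimate for the limited scheme}\label{sec-error}
Theorem \ref{thm-lim} controls one application of the limiter, but a global estimate must control $O(1/\dt)$ of them. For global $L^2$ projections one can use their nonexpansiveness; see, e.g., \cite{LLL}. Our limiter is local. We show that near nondegenerate extrema it acts as a projection in a discrete $H^{-1}$ norm.

We use the uniform periodic grid and the scheme \eqref{pade}, with $p=4k$ and $W=W_1W_2$. If $a\equiv0$, then $W=W_1$ is also allowed. Let $(u,v)=h\sum u_jv_j$, with norm $\|\cdot\|$.

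\begin{thm}\label{thm-error}
Let $m=\min u_0$ and $M=\max u_0$, and suppose that $u_0''\ne0$ wherever $u_0\in\{m,M\}$. Suppose that the periodic solution $U$ of \eqref{pde} is smooth for $0\le t\le T$. Let \eqref{lmm} have order greater than $2k$ in time. Assume that $\dt=O(h^2)$ and that its Euler steps have CFL numbers $(\lambda_k,\frac15)$. Assume that the starting values lie in $[m,M]$, have equal sums, and have errors $O(h^{4k+1})$ in $\|\cdot\|$. Then, for small $h$,
\[
\max_{n\dt\le T}\|u^n-U(\cdot,n\dt)\|\le Ch^{4k}.
\]
\end{thm}

The diffusion may be degenerate or absent. We first describe where $U$ touches $m$; the same description applies to $M$. The set $\mathcal C=\{u_0=m\}$ is finite.

Suppose $a'(m)=0$. Since $U-m\ge0$ is smooth, $U_x^2\le C(U-m)$. The equation then gives $|U_t+f'(m)U_x|\le C(U-m)$. By Gronwall's inequality,
\begin{equation}\label{contact1}
c\operatorname{dist}(x-f'(m)t,\mathcal C)^2\le U-m\le C\operatorname{dist}(x-f'(m)t,\mathcal C)^2 .
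\end{equation}
Suppose instead that $a'(m)>0$. For $t>0$ the set $\{U(\cdot,t)=m\}$ is closed, and it is open by the strong maximum principle. By conservation of mass it is empty. Also $U_t>0$ on $\mathcal C$ at $t=0$. Hence
\begin{equation}\label{contact2}
U-m\ge c\big(t+\operatorname{dist}(x,\mathcal C)^2\big).
\end{equation}

\subsection{The limiter as a projection}
Let $w_j$ be the coefficients of $W$. Define the circulant matrix $P$ by
\[
P_0=0,\qquad P_l=\sum_j\frac{w_jw_{j+l}}{1-w_j}\quad(l\ne0).
\]
It is symmetric and nonnegative, with $\sum P_l=1$ and $P_1>0$. Thus $1-P(e^{i\theta})=|e^{i\theta}-1|^2g(\theta)^2$ for a smooth, even, positive function $g$. Let $D$ have the symbol $g(\theta)(e^{i\theta}-1)/h$. On vectors with zero sum, define
\[
\|e\|_*^2=\min_{D\zeta=e}\|\zeta\|^2=h^2\big(e,(I-P)^{-1}e\big).
\]
Then $ch^{3/2}\|e\|_\infty\le ch\|e\|\le\|e\|_*\le C\|e\|$.

\begin{lem}\label{lem-proj}
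There is $\varepsilon>0$ such that the following holds for small $h$ and all $t\le T$. Let $u$ be admissible, with $\|u-U(\cdot,t)\|_\infty\le\varepsilon h^2$. Let $V\in[m,M]^N$ have the same sum as $u$. Then the output $v$ of Algorithm \ref{alg} satisfies $\|v-V\|_*\le\|u-V\|_*$.
\end{lem}
\begin{proof}
Let $\sigma=\mathcal T(u)-u$, and suppose $u_j<m$. By \eqref{contact1} or \eqref{contact2}, $x_j$ is within $C\sqrt\varepsilon h$ of the relevant translate of $\mathcal C$. For small $\varepsilon$, all other values in any patch containing $j$ therefore exceed $m+ch^2$, and they are below $M$. Since $\sigma_j\le\varepsilon h^2$, step 1 on such a patch is solved by $\vartheta_i=-W_{ij}\sigma_j/(1-W_{ij})$, and only $u_j$ is clipped. Overshoots behave in the same way.

Step 2 now gives $v=u+(I-P)\sigma$, with $v_j=\mathcal T(u_j)$ wherever $\sigma_j\ne0$. Hence
\[
(v-u,v-V)_*=h^2(\sigma,v-V)\le0,
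\]
which implies the claim.
\end{proof}

\subsection{Stability and consistency}
\begin{lem}\label{lem-stab}
Let $u,V\in[m,M]^N$ have equal sums and lie within $h^2$ of $U(\cdot,t)$ in the maximum norm. If $\tau=O(h^2)$ and $\tau\max a'\le h^2/5$, then
\[
\|\E_\tau(u)-\E_\tau(V)\|_*\le(1+C\tau)\|u-V\|_* .
\]
\end{lem}
\begin{proof}
Write $e=u-V=D\zeta$ with $\|\zeta\|=\|e\|_*$, so that $\|e\|\le C\|\zeta\|/h$. We have $R_1/h=DZ$ and $R_2/h^2=-DD^TY^2$, where $Z$ and $Y=Y^T$ have smooth symbols independent of $h$. Let $b=f'(U)$ and $\alpha=a'(U)\ge0$ act as diagonal matrices. Then
\[
\E_\tau(u)-\E_\tau(V)=D(\zeta-\tau\phi-\tau\psi+\tau r),\qquad\phi=Zbe,\quad\psi=D^TY^2\alpha e,
\]
where $\|r\|\le Ch\|e\|\le C\|\zeta\|$.

The kernels of $Z$, $Y$ and $R_1$ decay rapidly. By Taylor expansion, the commutators $[Z,b]$, $[R_1,b]$ and $[Y,\alpha]$ have norm $O(h)$. The double commutator $[Y,[Y,\alpha]]$ has entries $\sum_lY_{il}Y_{lj}(\alpha_i-2\alpha_l+\alpha_j)$. Its first order terms cancel under $l\mapsto i+j-l$, so its norm is $O(h^2)$. Put $E=(Ye,\alpha Ye)\ge0$. Since $R_1$ is skew-symmetric,
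\begin{align*}
(\zeta,\phi)&=\tfrac1{2h}(\zeta,[b,R_1]\zeta)+(\zeta,[Z,b]e)=O(\|\zeta\|^2),\\
(\zeta,\psi)&=E+\tfrac12(e,[Y,[Y,\alpha]]e)=E+O(\|\zeta\|^2).
\end{align*}
By \eqref{under}, $\|D^TY\|\le\pi/h$. Hence $h\|\phi+\psi\|\le\pi(E\max a')^{1/2}+C\|\zeta\|$. As $\pi^2/5<2$, Young's inequality gives $\tau\|\phi+\psi\|^2\le2E+C\|\zeta\|^2$. Expanding the square, we obtain $\|\zeta-\tau\phi-\tau\psi\|^2\le(1+C\tau)\|\zeta\|^2$.
\end{proof}

Passing from $\|\cdot\|_*$ to $\|\cdot\|$ costs one power of $h$. We recover it with a corrected comparison function, following Strang \cite{Strang}. The additional difficulty is that this function must respect the bounds.

\begin{lem}\label{lem-cons}
For small $h$ there are vectors $V(t)\in[m,M]^N$, with the same sum as the starting values, such that $\|V(t)-U(\cdot,t)\|_\infty\le C(th^p+h^{p+1})$ and, with $t_n=n\dt$,
\begin{equation}\label{resid}
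\Big\|V(t_n)-\sum_l\alpha_l\E_{\beta_l\dt/\alpha_l}(V(t_{n-l}))\Big\|_*\le C\dt\,h^{p+1}.
\end{equation}
\end{lem}
\begin{proof}
Extend $f$ and $a$ smoothly. On smooth functions, $h^{-\nu}R_\nu=\partial_x^\nu+c_\nu h^p\partial_x^{p+\nu}+O(h^{p+2})$. Let $U_1$ solve
\[
\partial_tU_1+(f'(U)U_1)_x-(a'(U)U_1)_{xx}=-c_1\partial_x^{p+1}f(U)+c_2\partial_x^{p+2}a(U),\qquad U_1(\cdot,0)=0 .
\]
A smooth solution exists: as $a'(U)\ge0$ is smooth, the energy estimates in all Sobolev norms are uniform under vanishing viscosity. It has zero mean, and $|U_1|\le C_1t$. Set
\[
V_0=U+h^pU_1+\eta(t)(U-m)(M-U),
\]
with $\eta(t)$ chosen to give the prescribed sum. The periodic trapezoidal rule is accurate to all orders, so $\eta$ and its derivatives are $O(h^{p+1})$. By Taylor expansion, the residual of $V_0$ is $O(\dt\,h^{p+1})$ in the maximum norm. It has zero sum, so $V_0$ satisfies \eqref{resid}.

We have $V_0-m\ge\frac12(U-m)-C_1th^p$. If $a'(m)>0$, then $V_0\ge m$ by \eqref{contact2}. Suppose $a'(m)=0$. Let $\ell=h^{2/3}$, and fix a smooth $\Phi$ supported in $[-2,2]$ with $\Phi(y)=y$ on $[-1,1]$. Define the periodic function
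\[
\Psi(x,t)=C_1th^p\ell\sum_{x_*\in\mathcal C+\mathbb Z}\Phi\Big(\frac{x-x_*-f'(m)t}\ell\Big),
\]
and put $V=V_0+\delta\Psi$, where $\delta=(z-1)/h$. The correction has zero sum and is $O(th^p)$. It equals $C_1th^p$ within distance $\ell/2$ of the contact points. Elsewhere $U-m\ge c\ell^2\gg h^p$ by \eqref{contact1}. Hence $V\ge m$.

The correction adds $\dt\,\delta\varrho$ to the residual, where
\[
\varrho=\frac{\Psi(t_n)-\sum\alpha_l\Psi(t_{n-l})}{\dt}+\sum_l\beta_l\Big[\frac{R_1}{z-1}\big(f(V)-f(V_0)\big)-\frac{R_2}{(z-1)^2}\,\delta\big(a(V)-a(V_0)\big)\Big](t_{n-l}).
\]
Since $\|\delta\varrho\|_*\le C\|\varrho\|$, it suffices to show that $\|\varrho\|=O(h^{p+1})$. Both quotients of symbols are bounded on the unit circle. A derivative of $\Psi$ of order $j$ is $O(h^p\ell^{1-j})$ on a set of length $O(\ell)$, so its norm is $O(h^{p+1}\ell^{-j})$. We estimate the three terms in $\|\cdot\|$.
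\begin{itemize}
\item The first is $\sum\beta_l\Psi_t(t_{n-l})+O(\dt\,h^{p+1}\ell^{-2})$, by consistency of the multistep method.
\item On the support of the correction, $V_0-m=O(\ell^2)$. So the convective term is $f'(m)R_1\Psi/h+O(\ell h^{p+1})$. Moreover, $R_1\Psi/h=\Psi_x+O(h^{p+3}\ell^{-3})$, and $\ell^3=h^2$.
\item We have $a(V)-a(V_0)=a'(U)\delta\Psi+O(h^{2p})$. On the support, $a'(U)=O(\ell^2)$ and $a'(U)_x=O(\ell)$. So the diffusive term is $O(h^{p+1})$.
\end{itemize}
What remains is $\Psi_t+f'(m)\Psi_x=C_1h^p\ell\sum\Phi$, whose norm is $O(h^p\ell^{3/2})=O(h^{p+1})$. If $a'(M)=0$, we also subtract the analogous correction at the maxima. Its support is disjoint from the first, and the same estimates apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-error}]
Let $E_n=\max_{j\le n}\|u^j-V(t_j)\|_*$. For the starting values, $E_n=O(h^{p+1})$. Suppose that $E_{n-1}\le C_*h^{p+1}$. The earlier errors are then $O(h^{p-1/2})=o(h^2)$ in the maximum norm. Lemmas \ref{lem-stab} and \ref{lem-cons} give
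\[
\|\tilde u^n-V(t_n)\|_*\le(1+C\dt)E_{n-1}+C\dt\,h^{p+1},
\]
with $C$ independent of $C_*$ for small $h$. In particular, $\tilde u^n$ is within $o(h^2)$ of $U(\cdot,t_n)$. It is admissible by Theorem \ref{thm-cd}, or by Theorem \ref{thm-conv} if $W=W_1$. So Lemma \ref{lem-proj} gives the same bound for $E_n$. Gronwall's inequality closes the induction for a sufficiently large $C_*$. Finally, $\|u^n-U(\cdot,t_n)\|\le Ch^{-1}E_n+Ch^p\le Ch^p$.
\end{proof}

\section{Concluding remarks}\label{sec-end}
The weak monotonicity found in \cite{LXZ} holds for the classical compact schemes of every order $4k$. For general rational symbols it is equivalent to an inequality on the positive real axis. Weakly monotone schemes of arbitrary order also exist on all quasi-uniform grids in one dimension, with Dirichlet or inflow-outflow boundary conditions.

The results have some limits. The error estimate covers uniform periodic grids in one dimension, multistep methods with $\dt=O(h^2)$, and nondegenerate extrema. For flat extrema we have only the one-step bounds of Theorem \ref{thm-lim}. The schemes of Section \ref{sec-nonuni} are not the classical Pad\'e schemes. Our proof gives them wide stencils and large error constants, and efficient versions remain to be found. We have not carried out numerical experiments.

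\end{document}
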